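# The Dirac spectrum at the chiral phase transition: exact law and universality in all three symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the microscopic Dirac spectrum of the chiral random matrix model at its critical temperature, for β = 1, 2, 4, any number of massive or massless flavours, and any topological charge. We prove that the unquenched spectrum is universal at and below the transition, for independent non-Gaussian entries and general temperature matrices. The method also gives an explicit description of the real symmetric Pearcey process.

## 1. Introduction

### The model

Let 𝔽 = ℝ, ℂ or ℍ, of real dimension β = 1, 2 or 4. For a Hermitian matrix over 𝔽, det and tr are the product and sum of its eigenvalues, without Kramers doubling. Fix integers ν ≥ 0 (topological charge) and n ≥ 0 (number of flavours). Let
$$M=A+X\in\mathbb F^{N\times(N+\nu)}.$$
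The deterministic matrix A models the temperature [JV, WSW]. We call X *admissible* if the $\sqrt N X_{ij}$ are independent and, as vectors in $\mathbb R^\beta$, have mean zero, covariance $I/\beta$, and all moments bounded uniformly in i, j, N.

Let $a_1,\dots,a_N$ be the eigenvalues of $AA^*$. For Ξ ≥ 0 put
$$K=\Big(\sum_i (a_i+\Xi)^{-2}\Big)^{1/2},\qquad \tau_N=\frac1K\Big(\sum_i (a_i+\Xi)^{-1}-N\Big).$$
We assume $\|A\|\le N^C$ and consider two regimes.

* **(C) Critical window.** Ξ = 0, $\min a_i\ge c>0$ and $\tau_N\to\tau\in\mathbb R$. Put $\ell=K/N^2\asymp N^{-3/2}$.
* **(B) Broken phase.** The equation $\tau_N=0$ has a solution Ξ ≥ c > 0. Put $\ell=1/(N^2\Xi)$.

Let $\xi_1^N\le\dots\le\xi_N^N$ be the eigenvalues of $MM^*/\ell$, the rescaled squared Dirac eigenvalues. For rescaled squared quark masses $\mathbf z=(z_1,\dots,z_n)\in[0,\infty)^n$, the *unquenched* probability measure is
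$$d\mathbb P^{\mathbf z}\propto\prod_{f=1}^n\det(\ell z_f+MM^*)\,d\mathbb P .$$
The case n = 0 is called *quenched*.

### What was known

* **Below the transition.** For complex Gaussian X, Akemann and Würfel [AW], building on [GW, SWG], showed that the unquenched limit in (B) is the zero-temperature one. Their first open problem is the limit in (C), with flavours and topology. Unquenched universality for invariant ensembles at A = 0 goes back to [DN, SV].
* **At the transition.** The quenched complex Gaussian limit is the hard-edge Pearcey process [BH, JNPZ, KMW, DV, FL, Ku]. For the quenched real Gaussian model with scalar A and ν = 0, Cipolloni, Erdős and Schröder obtained tail bounds and the one-point function [CES1, CES2].
* **Independent entries.** Quenched universality of the smallest singular values is known for A = 0 [TV, ChL] and for scalar shifts in the bulk [CES3]. Quenched comparison theorems at the critical point appear in [CES4, CCEJ]. These results do not transfer directly to $\mathbb P^{\mathbf z}$, because the log-determinant has diverging fluctuations.
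* **The non-chiral cusp.** Cusp universality for real symmetric matrices is proved in [CEKS], where it is noted that the limit is not known explicitly.

### Results

Write $\Delta(y)=\prod_{j<l}(y_l-y_j)$. For s ≥ 1 such that $p=n+\beta s/2$ is an integer, put $\gamma=n+\beta(\nu+1)/2-1$. Define a probability density on positive definite s×s matrices over 𝔽 by
$$\rho_s(B)\propto(\det B)^{\gamma}e^{-\frac\beta4\operatorname{tr}(B+\tau)^2}\int_{\mathbb R_+^p}|\Delta(y)|^{4/\beta}\prod_{j=1}^p\det(B+y_j)\,y_j^{\nu}e^{\tau y_j-y_j^2/2}\,dy .\tag{1}$$

**Theorem 1 (the critical process).** There is a random infinite sequence $0<\xi_1\le\xi_2\le\cdots$ with $\sum1/\xi_k<\infty$, unique in law, such that $\mathcal D(t)=\prod_k(1+t/\xi_k)$ satisfies
$$\mathbb E\prod_{l=1}^s\mathcal D(t_l)^{-\beta/2}=\int e^{-\frac\beta2\operatorname{tr}TB^{-1}}\rho_s(B)\,dB,\qquad T=\operatorname{diag}(t_1,\dots,t_s)\ge0,\tag{2}$$
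for all such s. Moreover $\mathbb E\,\mathcal D(t)^n<\infty$ for t ≥ 0. If $b_1\le\dots\le b_s$ are the eigenvalues of $B\sim\rho_s$, then $(sb_1,\dots,sb_k)\to(\xi_1,\dots,\xi_k)$ in law as s → ∞.

This is the massless process. The *critical process with masses* **z** is obtained by reweighting its law by $\prod_f\mathcal D(z_f)$.

**Theorem 2 (unquenched universality).** Let X be admissible and fix k and **z**. Under $\mathbb P^{\mathbf z}$, the vector $(\xi_1^N,\dots,\xi_k^N)$ converges in law. In regime (C) the limit is given by the critical process with masses **z**. In regime (B) it is the same as for A = 0 and Gaussian X.

Even the case n = ν = 0, β = 1 has a new consequence: it identifies the limit law of $N^{3/4}\sigma_{\min}(X-I)$ for real i.i.d. matrices.

For β = 2 we also obtain the kernel asked for in [AW]. Put $f(t)=e^{\tau t-t^2/2}$, $\;j_\nu(x)=\sum_k\frac{(-x)^k}{k!(k+\nu)!}$, and
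$$K_0(x,y)=y^\nu\int_0^\infty\! dt\int_{-i\infty}^{i\infty}\frac{du}{2\pi i}\,\frac{t^\nu f(t)}{f(-u)}\,\frac{j_\nu(tx)j_\nu(-uy)}{t+u},\qquad \varphi_r(x)=\int_0^\infty t^{\nu+r-1}j_\nu(tx)f(t)\,dt .$$

**Corollary 3.** (a) For β = 2 and distinct masses, the critical process is determinantal with kernel
$$\det\begin{pmatrix}K_0(x,y)&K_0(-z_f,y)\\ \varphi_r(x)&\varphi_r(-z_f)\end{pmatrix}_{r,f=1}^n\Big/\det\big(\varphi_r(-z_f)\big)_{r,f=1}^n .\tag{3}$$
(b) Flavour–topology duality states that the massless limit depends on n and ν only through n + βν/2. It holds in regime (B) and fails at the critical point.

The singular weight is controlled by the following inequality. Sharp asymptotics for scalar shifts in the bulk are in [CL]. Here nothing is assumed about A.

**Theorem 4.** For each integer k ≥ 1 there is a constant C, depending only on k and the moment bounds, such that for every admissible X and every deterministic A,
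$$\mathbb E\det(MM^*)^k\le(eN)^C\,\big(\mathbb E\det MM^*\big)^k .$$

Finally, let N be even and let W be a GOE matrix with density proportional to $e^{-N\operatorname{tr}W^2/4}$. Let $J=\operatorname{diag}(I_{N/2},-I_{N/2})$ and $\alpha^2=1-\tau N^{-1/2}$. Let $\lambda_k$ be the eigenvalues of $N^{3/4}(\alpha J+W)$. By [CEKS], this ensemble governs the cusp statistics of real symmetric Wigner-type matrices.

**Theorem 5 (the real Pearcey process).** The function $\mathcal E_N(\zeta)=\prod_k(1-\zeta/\lambda_k)$ converges in law, locally uniformly, to a random entire function 𝓔, and $\{\lambda_k\}$ converges to its zero set. The law of 𝓔 is determined by
$$\mathbb E\prod_{l=1}^k\mathcal E(it_l)^{-1}=\mathbb E\,e^{\frac i2\operatorname{tr}TB},\qquad T=\operatorname{diag}(t_1,t_1,\dots,t_k,t_k),\quad t_l\in\mathbb R .$$
Here s = 2k, and the real symmetric s×s matrices B, S and Σ > 0 have joint density proportional to
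$$(\det\Sigma)^{s/2}e^{-\frac12[\operatorname{tr}U(\mathcal K)-\operatorname{tr}U(B)]}\int_{\mathbb R^s}\Delta(y)^4\prod_{j=1}^s\det(\mathcal K+iy_j)\,e^{-U(iy_j)}\,dy,\tag{4}$$
$$\mathcal K=\begin{pmatrix}B&\Sigma^{1/2}\\ \Sigma^{1/2}&-S\end{pmatrix},\qquad U(x)=\frac{x^4}4+\frac{\tau x^2}2 .$$

For β = 1, 4 our formulas determine the entire law through finite-dimensional integrals. We do not claim Pfaffian formulas for the correlation functions.

### Method and conventions

We compute the law of a finite random compression of the inverse matrix, which avoids group integrals. The idea of reading eigenvalues from such compressions comes from [OV, TV], and related one-vector computations appear in [F]. We also use Gaussian-divisible ensembles [J], approximate four-moment matching [EYY], and iterated cutoffs [EX].

An event is *overwhelming* if its complement has probability $O(N^{-D})$ for every D. We write $Y\prec Y'$ if $|Y|\le N^\delta Y'$ is overwhelming for every δ > 0. A standard Gaussian in 𝔽 has $\mathbb E|g|^2=1$. Identities for quaternion determinants follow from the real representation.

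## 2. An exact formula

Let $\lambda_\sigma$ be the probability measure on $\mathbb R_+^p$ proportional to $|\Delta(y)|^{4/\beta}\prod_j y_j^\nu e^{-y_j/\sigma}dy$. The next lemma is a duality of the type found by Desrosiers [D].

**Lemma 6.** If X is Gaussian with $\mathbb E|X_{ij}|^2=\sigma$, then
$$\mathbb E\det(MM^*)^p=I_p(\sigma):=\int\prod_{j=1}^p\det(y_j+AA^*)\,\lambda_\sigma(dy).$$

*Proof.* On functions of the eigenvalues x of $MM^*$, the Laplacian divided by 2β acts as the first of the operators
$$L_x=\sum_i\Big[\tfrac2\beta x_i\partial_i^2+\Big(\nu+1+\sum_{k\ne i}\tfrac{2x_i}{x_i-x_k}\Big)\partial_i\Big],\qquad L_y=\sum_j\Big[y_j\partial_j^2+\Big(\nu+1+\tfrac4\beta\sum_{l\ne j}\tfrac{y_j}{y_j-y_l}\Big)\partial_j\Big].$$
For $\Pi=\prod_{i,j}(x_i+y_j)$, both $L_x\Pi/\Pi$ and $L_y\Pi/\Pi$ equal
$$\sum_{i,j}\frac{\nu+1}{x_i+y_j}+\frac2\beta\sum_i\sum_{j\ne l}\frac{x_i}{(x_i+y_j)(x_i+y_l)}+\sum_j\sum_{i\ne k}\frac{y_j}{(x_i+y_j)(x_k+y_j)} .$$
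The two operators commute and lower the degree of symmetric polynomials. Hence the expectation is $e^{\sigma L_x}\Pi(a,0)=e^{\sigma L_y}\Pi(a,0)$.

If P is symmetric and homogeneous of degree d, integration by parts gives $\int L_yP\,d\lambda_\sigma=(d/\sigma)\int P\,d\lambda_\sigma$. Iterating gives $e^{\sigma L_y}P(0)=\int P\,d\lambda_\sigma$. ∎

**Proposition 7.** Let X be admissible and Gaussian, A arbitrary, and M distributed by $\mathbb P^{\mathbf 0}$. Let s ≤ N, and let $g\in\mathbb F^{N\times s}$ be an independent Gaussian matrix with entry variance 1/N. Then $(1+g^*(MM^*)^{-1}g)^{-1}$ has the law of $\mathsf B=1-V^*V$, where $V\in\mathbb F^{N\times s}$ has density on $\{\mathsf B>0\}$ proportional to
$$(\det\mathsf B)^\gamma e^{-\frac{\beta N}2\operatorname{tr}V^*AA^*V}\int\prod_{j=1}^p\det(y_j+AA^*)\det\big(\mathsf B+y_jV^*(y_j+AA^*)^{-1}V\big)\,\lambda_{1/N}(dy).\tag{5}$$

*Proof.* The matrix $\Phi=(MM^*)^{-1/2}g$ has density proportional to
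$$\mathbb E\big[\det(MM^*)^p\,e^{-\frac{\beta N}2\|\Phi^*M\|_{HS}^2}\big],$$
where 𝔼 is the unweighted expectation. Put $V=\Phi(1+\Phi^*\Phi)^{-1/2}$, so that $\mathsf B=(1+\Phi^*\Phi)^{-1}$. Put $\mathsf C=1-VV^*=(1+\Phi\Phi^*)^{-1}$, so that $\det\mathsf C=\det\mathsf B$.

Substitute $M=\mathsf C^{1/2}M'$. Then
$$\|M-A\|_{HS}^2+\|\Phi^*M\|_{HS}^2=\|M'-\mathsf C^{1/2}A\|_{HS}^2+\|V^*A\|_{HS}^2 .\tag{6}$$
By Lemma 6 the expectation equals
$$(\det\mathsf B)^{p+\beta(N+\nu)/2}e^{-\frac{\beta N}2\|V^*A\|_{HS}^2}\int\prod_j\det(y_j+\mathsf C^{1/2}AA^*\mathsf C^{1/2})\,\lambda_{1/N}(dy).$$
Sylvester's identity gives
$$\det(y+\mathsf C^{1/2}AA^*\mathsf C^{1/2})=\det(y+AA^*)\det(\mathsf B+yV^*(y+AA^*)^{-1}V).$$
Polar coordinates give $d\Phi=(\det\mathsf B)^{-\beta(N+s-1)/2-1}dV$. The powers of $\det\mathsf B$ add up to γ. ∎

## 3. The Gaussian limit

Put $\theta_i=1/(K(a_i+\Xi))$ and $\theta_*=\max\theta_i$. Then $\sum\theta_i^2=1$ and $\sum\theta_i=N/K+\tau_N$. In this section we need only one of the following weaker assumptions.

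* **(C′)** Ξ = 0, $\theta_*\to0$ and $\tau_N\to\tau$.
* **(B′)** $\tau_N=0$ and $N\Xi^2\to\infty$. In this case we set τ = 0.

Define
$$y_*=\frac1{N^2\ell},\qquad c_N=\frac1{Ky_*},\qquad \omega(u)=\frac{\Xi+u/K}{y_*}.$$
In (C′), $c_N=1$ and ω(u) = u. In (B′), $K\ge\sqrt N$ by Cauchy–Schwarz, so $\theta_*\le c_N\to0$, and $\omega(u)=1+c_Nu$. In both cases $N\ell\to0$, and $1/N\le y_*\le1$ for large N.

Under the substitution $y=\Xi+u/K$, the function $e^{-Ny}\det(y+AA^*)$ is proportional to
$$f_N(u)=e^{\tau_Nu}\prod_i(1+\theta_iu)e^{-\theta_iu}\longrightarrow e^{\tau u-u^2/2}.$$
We have $\log(1+x)-x\le-x^2/(2+2|x|)$ for x > −1. So for every R and all large N,
$$f_N(u)\le C_Re^{-R|u|}\qquad\text{when }\omega(u)>0.\tag{7}$$
The measure $\prod_j\det(y_j+AA^*)\lambda_{1/N}(dy)$ becomes a multiple of
$$\pi_N(du)=|\Delta(u)|^{4/\beta}\prod_j\omega(u_j)^\nu f_N(u_j)\mathbf 1_{\omega(u_j)>0}\,du .$$
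Since $\lambda_{1/N+\ell}\le e^{\sum y_j/y_*}\lambda_{1/N}$, the bound (7) gives
$$I_p(1/N+\ell)\le C_p\,I_p(1/N),\qquad Z:=I_1(1/N)\le N^Ce^{-Ny_*}\det(y_*+AA^*).\tag{8}$$

A mass can be traded for extra noise. Let $\widetilde M$ be M plus an independent Gaussian matrix with entry variance ℓ. For p = 1 we have $\lambda_\ell([\ell z,\infty))\ge e^{-z}$. Lemma 6 and Jensen's inequality then give, for any admissible X, z ≥ 0 and integer r ≥ 1,
$$\mathbb E\det(\ell z+MM^*)^r\le e^{rz}\,\mathbb E\det(\widetilde M\widetilde M^*)^r.\tag{9}$$

**Lemma 8.** Let $h_i\in\mathbb F^s$ be independent standard Gaussian vectors, and let $q_N$ be the density of $S=\sum\theta_i(h_ih_i^*-1)$. Then $q_N$ converges uniformly to the density proportional to $e^{-\beta\operatorname{tr}S^2/4}$. For $S'=\sum c_i(h_ih_i^*-1)$ with real $c_i$, and for r, r′ ≥ 0,
$$q_N(S)\,\mathbb E\big[\|S'\|^r\mid S\big]\le C_{r,r'}(1+\|S\|)^{-r'}\Big(\sum c_i^2\Big)^{r/2}.$$

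*Proof.* Split the indices into two sets, each with $\sum\theta_i^2\ge1/3$. Write $S=S_1+S_2$ and $S'=S_1'+S_2'$ accordingly. By concavity of the logarithm, the characteristic function of $S_1$ or $S_2$ at H is bounded by
$$\prod_i(1+4\theta_i^2\|H\|^2/\beta^2)^{-\beta/4}\le(1+4\theta_*^2\|H\|^2/\beta^2)^{-\beta/(12\theta_*^2)} .$$
For large N this has a fixed integrable majorant. The central limit theorem and Fourier inversion give the first claim. They also show that $S_1$ and $S_2$ have uniformly bounded densities.

Integrating out $S_2$ gives $q_N(S)\mathbb E[\|S_1'\|^r\mid S]\le C\,\mathbb E\|S_1'\|^r$, and likewise for $S_2'$. This proves the bound for r′ = 0. Taking S′ = S shows that $q_N$ decays faster than any power. Cauchy–Schwarz gives the general case. ∎

**Lemma 9.** Let $P_N(t)=\prod_k(1+\alpha_k^Nt)$ be random polynomials with $\alpha^N_k\ge0$, and let c > 0. Suppose that all moments $\mathbb E\prod_lP_N(t_l)^{-c}$ with $t_l>0$ converge, and that $\lim_{t\downarrow0}\lim_N\mathbb EP_N(t)^{-c}=1$. Then $P_N$ converges in law, locally uniformly on ℂ, to a function $e^{\alpha_0t}\prod_{k\ge1}(1+\alpha_kt)$ with summable $\alpha_k\ge0$. Its law is determined by the limiting moments.

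*Proof.* For 0 < t ≤ R and |ζ| ≤ R we have $|P_N(\zeta)|\le P_N(t)^{R/t}$. The second hypothesis and Montel's theorem therefore give tightness. The variables $P_N(t)^{-c}$ lie in [0,1], so their joint moments determine every subsequential limit. The form of the limit is Laguerre's theorem on limits of polynomials with negative zeros. ∎

Let $\mathcal D_N(t)=\prod_k(1+t/\xi_k^N)$.

**Proposition 10.** Let X be Gaussian and assume (C′) or (B′). Under $\mathbb P^{\mathbf 0}$, $\mathcal D_N$ converges in law to a function 𝒟 with all the properties in Theorem 1. In case (B′), $\rho_s$ is replaced by the Wishart density proportional to $(\det B)^\gamma e^{-\beta\operatorname{tr}B/2}$. If $\mathbf z_N\to\mathbf z$, then under $\mathbb P^{\mathbf z_N}$ the limit is this law reweighted by $\prod_f\mathcal D(z_f)$.

*Proof.* **Step 1: the compression.** Let $B_N=\mathsf B/(N\ell)$. Expanding g in an eigenbasis of $MM^*$ gives
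$$\Omega_N:=B_N^{-1}-N\ell=\sum_kg_kg_k^*/\xi_k^N ,$$
where the $g_k\in\mathbb F^s$ are standard Gaussian and independent of the $\xi_k^N$. Hence
$$\mathbb E^{\mathbf 0}e^{-\frac\beta2\operatorname{tr}T\Omega_N}=\mathbb E^{\mathbf 0}\prod_l\mathcal D_N(t_l)^{-\beta/2}.\tag{10}$$

In (5), diagonalise $AA^*$ and write
$$\operatorname{tr}V^*AA^*V=\operatorname{tr}V^*(AA^*+\Xi)V+\Xi\operatorname{tr}\mathsf B-s\Xi.$$
Under the resulting Gaussian factor, V has rows $(N(a_i+\Xi))^{-1/2}h_i^*$. Thus
$$\mathsf B=-\frac KN(S+\tau_N),\qquad V^*(y+AA^*)^{-1}V=\frac{K^2}NY(u),\qquad Y(u)=\sum_i\frac{\theta_i^2\,h_ih_i^*}{1+\theta_iu}.$$
So $B_N$ has density proportional to
$$(\det B)^\gamma e^{-\frac\beta2\omega(0)\operatorname{tr}B}\,q_N(S)\int\mathbb E\Big[\prod_j\det\big(c_N^2B+\omega(u_j)Y(u_j)\big)\,\Big|\,S\Big]\pi_N(du),\tag{11}$$
evaluated at $S=-c_NB-\tau_N$.

For fixed u, $\mathbb EY(u)\to1$, and the squared coefficients of Y(u) sum to $O(\theta_*^2)$. By Lemma 8 we may replace Y(u) by 1 in the limit. For domination, note that $0\le\omega(u)Y(u)\le(1+|u|)Y(0)$, where in (B′) we use $\theta_i\le c_N\le1$. By Lemma 8 and (7), expression (11) is at most
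$$C_r(\det B)^\gamma(1+\|B\|)^{-r}\quad\text{for every }r.\tag{12}$$
This is integrable for large r because γ > −1. Hence $B_N\to B\sim\rho_s$ in law.

**Step 2: the limit.** Apply (10) with each $t_l$ repeated twice, and Lemma 9 with c = β. We get $\mathcal D_N\to\mathcal D(t)=e^{\alpha_0t}\prod_k(1+t/\xi_k)$, together with (2) and uniqueness. Conjugation-invariant laws on positive matrices are determined by their Laplace transforms at diagonal T. Therefore
$$B^{-1}\overset{d}=\alpha_0+\sum_kg_kg_k^*/\xi_k .\tag{13}$$

For ‖B‖ ≤ R we have $\rho_s(2B)\ge e^{-C_Rs}\rho_s(B)$, because the integral in (1) increases with B. The substitution B → 2B then gives
$$\mathbb P(\alpha_0\ge1/R)\le\mathbb P(\|B\|\le R)\le2^{-s(s+1)/2}e^{C_Rs}.$$
Letting s → ∞ shows $\alpha_0=0$. Since $B^{-1}$ has rank s for all s, there are infinitely many $\xi_k$.

Now divide (13) by s. By the law of large numbers, the nonzero eigenvalues of the sum of the first $k_0$ terms tend to $1/\xi_1,\dots,1/\xi_{k_0}$. The remaining terms have conditional mean trace $\sum_{k>k_0}1/\xi_k$. This proves $sb_k\to\xi_k$ jointly in law.

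**Step 3: masses.** It remains to show that $\mathcal D_N(z)^n$ is uniformly integrable under $\mathbb P^{\mathbf 0}$, for z > 0 and n ≥ 1. By (8) and (9), $\mathbb E^{\mathbf 0}\mathcal D_N(2z)^n\le C$. So the event $\{\mathcal D_N(2z)>R\,\mathcal D_N(z)\}$ contributes at most $CR^{-n}$.

Off this event, $\prod_k(1+z/(z+\xi^N_k))\le R$. The number m of points below z is then at most $\log R/\log\frac32$, and
$$\mathcal D_N(z)\le R^2\prod_{k\le m}(2z/\xi_k^N).$$
It thus suffices to bound $\prod_{k\le m}1/\xi_k^N$ in $L^{n+1/4}$ for each fixed m.

Take an even s ≥ m. The leading m×m minor of $\Omega_N$ is at least this product times an independent Wishart determinant. The minor is also at most $\|B_N\|^{s-m}/\det B_N$. By (12), this last variable is bounded in $L^{n+1/4}$, since $\gamma-n-\frac14>-1$. ∎

Taking $A=(1-\tau/\sqrt N)^{1/2}(I\ \ 0)$ proves **Theorem 1**.

## 4. Proof of Theorem 4

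Rescale so that the entries have variance 1. Let I be a set of r rows and P a deterministic orthogonal projection of rank r + ν. Put $\mathcal G=\det(M_IPM_I^*)$. We prove by induction on r that
$$\mathbb E\mathcal G^k\le(\mathbb E\mathcal G)^k\prod_{j\le r}(1+C/j).\tag{14}$$
The case r = 0 is trivial, and the case r = N is the theorem.

The Gram determinant 𝒢 is a nonnegative Hermitian form in each row $M_i$. Hence $\mathbb E[\mathcal G\mid M_i]=M_iQ_iM_i^*$ for a deterministic $Q_i\ge0$ that does not depend on $A_i$. For the same reason, 𝔼𝒢 is unchanged when the rows of X are replaced by Gaussian ones.

Let $a=A_IPA_I^*$ and $\lambda(dy)=y^\nu e^{-y}dy/\nu!$. Lemma 6 gives
$$\mathbb E\mathcal G=A_iQ_iA_i^*+\operatorname{tr}Q_i=\int\det(y+a)\,\lambda(dy).$$
Let $a^{(i)}$ be a with row and column i removed. The Schur complement formula gives
$$\det(y+a)=\det(y+a^{(i)})\,(y+A_iP_yA_i^*),$$
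where $0\le P_y\le1$ does not depend on $A_i$. Comparing the quadratic parts in $A_i$ yields $\|Q_i\|\le\int\det(y+a^{(i)})\,d\lambda$. Summing over i and integrating by parts,
$$\sum_{i\in I}\|Q_i\|\le\int\partial_y\det(y+a)\,\lambda(dy)\le\mathbb E\mathcal G .$$

Choose i with $\|Q_i\|\le\mathbb E\mathcal G/r$, and write $M_iQ_iM_i^*=(1+\zeta)\mathbb E\mathcal G$. Then 𝔼ζ = 0. The standard moment bounds for linear and quadratic forms in independent variables give
$$\|\zeta\|_{L^k}^2\le C\,\frac{\|A_iQ_i\|^2+\operatorname{tr}Q_i^2}{(\mathbb E\mathcal G)^2}\le C\frac{\|Q_i\|}{\mathbb E\mathcal G}\le\frac Cr .$$
Thus $\mathbb E(1+\zeta)^k\le1+C/r$.

Given $M_i$, either 𝒢 = 0, or 𝒢 equals $\|M_iP\|^2$ times a determinant of the same type with r − 1 rows. The induction hypothesis gives
$$\mathbb E[\mathcal G^k\mid M_i]\le(M_iQ_iM_i^*)^k\prod_{j<r}(1+C/j),$$
and (14) follows. ∎

Assume (C′) or (B′), fix z > 0, and put $w=\det(\ell z+MM^*)$. Combining Theorem 4 with (8), (9) and Jensen's inequality gives, for every admissible X,
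$$Z^r\le\mathbb Ew^r\le N^{C_r}Z^r .\tag{15}$$
By Cauchy–Schwarz, **overwhelming events remain overwhelming after reweighting by $w^n$.**

## 5. Reference ensembles

For η > 0 let
$$H_M=\begin{pmatrix}0&M\\-M^*&0\end{pmatrix},\qquad G=G(M,\eta)=(\eta+H_M)^{-1}.$$
From now on i indexes rows of M, j indexes columns, and a, b range over the disjoint union of both index sets. The diagonal blocks of G are $\eta(\eta^2+MM^*)^{-1}$ and $\eta(\eta^2+M^*M)^{-1}$. Also $G_{ji}=-\overline{G_{ij}}$ and $\|G\|\le1/\eta$. Put
$$\Lambda(M,\eta)=\sum_{a,b}\big(|G_{ab}|^{2q}+G_{aa}^qG_{bb}^q\big),\qquad q=2\text{ in (C)},\quad q=3\text{ in (B)}.$$

**Lemma 11.** Let X be Gaussian. Assume (C′) or (B′), $\|A\|\le N^C$ and $\eta^2\asymp\ell$. Then, for either q, $\Lambda(M,\eta)\prec\Lambda(A,\sqrt{y_*})$.

*Proof.* Let $\hat M$ be M, or $M^*$, or M with one column deleted. Let $N_1\times N_2$ be its size and $\hat A$ its mean. Put
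$$\hat R=(\eta^2+\hat M\hat M^*)^{-1},\qquad \hat w=1/\det\hat R,\qquad \hat Z=e^{-Ny_*}\det(y_*+\hat A\hat A^*).$$
Then $\mathbb E\hat w\le N^C\hat Z$. For $\hat M=M$ this follows from (8) and (15). Taking the adjoint changes both sides by polynomial factors. Deleting a column decreases $\hat w$, and decreases $\hat Z$ by a factor of at most $1+\|A\|^2/y_*$.

Write $\hat w^{-\beta/2}\hat R_{aa}^k$ as a Gaussian integral and use (6) with s = 1. With $b=1-|V|^2$, its expectation is
$$c_k\Big(\frac{\beta N}{2\pi}\Big)^{\beta N_1/2}\int_{|V|<1}\Big(\frac{N|V_a|^2}b\Big)^kb^{\beta(N_2-N_1)/2-1}e^{-\frac{\beta N}2[\eta^2(1/b-1)+V^*\hat A\hat A^*V]}\,dV .$$
We use the bounds $b^{-m}e^{-\beta N\eta^2/2b}\le C_m(N\eta^2)^{-m}$ and $V^*\hat A\hat A^*V\ge V^*(y_*+\hat A\hat A^*)V-y_*$, and then integrate over all V. This gives
$$\mathbb E\big[(\hat Z/\hat w)^{\beta/2}\hat R_{aa}^k\big]\le C_kN^C\Big(\frac{(y_*+\hat A\hat A^*)^{-1}_{aa}}{N\eta^2}\Big)^k,$$
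with C independent of k.

By Markov's inequality, $\hat w\le N^{C+D}\hat Z$ with probability at least $1-N^{-D}$. Taking k large and using $N\eta\asymp y_*^{-1/2}$, we obtain
$$\eta\hat R_{aa}\prec\sqrt{y_*}\,(y_*+\hat A\hat A^*)^{-1}_{aa}.$$
With $G^A=G(A,\sqrt{y_*})$, this says $G_{aa}\prec G^A_{aa}$. The same bound holds for the entries $G^{(j)}_{ii}$ obtained after deleting column j.

Within a diagonal block, $|G_{ab}|^2\le G_{aa}G_{bb}$. For the other entries, apply the Schur identity $|G_{ij}|^2+G_{ii}G_{jj}=G_{jj}G_{ii}^{(j)}$ to both M and A. It gives $|G_{ij}|^2\prec|G^A_{ij}|^2+G^A_{ii}G^A_{jj}$. ∎

In regime (B) we also need a standard estimate on an almost macroscopic scale.

**Lemma 12.** Let X′ be admissible, σ ∈ [½, 1] and $N^{-1/50}\le\eta\le1$. Put $G=G(A+\sqrt\sigma X',\eta)$ and $v=\frac\sigma N\sum_i\mathbb EG_{ii}$. Then, overwhelmingly,
$$\max_{a,b}|G_{ab}-G(A,\eta+v)_{ab}|\le N^{-1/3}.$$

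*Proof.* Fix unit vectors u, u′ and put $x=G^*u$, $x'=Gu'$. By the resolvent identity, changing entry (i,j) by h changes $u^*Gu'$ by at most
$$|h|\big(|x_i||x'_j|+|x_j||x'_i|\big)+|h|^2\eta^{-1}(|x_i|+|x_j|)(|x'_i|+|x'_j|).$$
The Efron–Stein moment inequality [BBLM] states that
$$\|F-\mathbb EF\|_{L^k}\le C_k\Big\|\Big(\sum_{ij}|F-F^{ij}|^2\Big)^{1/2}\Big\|_{L^k},$$
where $F^{ij}$ is F with one entry resampled. It gives $u^*(G-\mathbb EG)u'\prec N^{-1/2}\eta^{-3}$.

For e in the standard real basis of 𝔽, put $\mathsf E=eE_{ij}-\bar eE_{ji}$. Expand $\mathbb E\,u^*H_{\sqrt\sigma X'}Gu'$ over i, j, e, and integrate by parts to first order with a Taylor remainder. The remainders sum to at most
$$N^{-3/2+\delta}\eta^{-2}\,\mathbb E\sum_{ij}(|u_i|+|u_j|)(|x_i'|+|x_j'|)+N^{-D}\le CN^{-1/2+\delta}\eta^{-3}.$$
The main term is $-\frac\sigma{\beta N}\sum\mathbb E\,u^*\mathsf EG\mathsf EGu'$. Here
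$$-\frac\sigma{\beta N}\sum_{i,j,e}\mathsf EG\mathsf E=\operatorname{diag}\Big(\frac\sigma N\sum_jG_{jj},\ \frac\sigma N\sum_iG_{ii}\Big)+O(\|G\|_{HS}/N).$$
The two traces differ by ν/η, and both are concentrated. Hence $\|(\eta+v+H_A)\mathbb EG-1\|\prec N^{-1/2}\eta^{-4}$. Multiplying by $G(A,\eta+v)$ finishes the proof. ∎

Fix z ≥ max(1, z₁, …, zₙ) and keep $w=\det(\ell z+MM^*)$.

**Proposition 13.** There is an admissible $X^0$ with the following properties.

1. The entries of $\sqrt NX^0$ and $\sqrt NX$ have the same moments up to order 2. In regime (B) they also agree at order 3, and differ by $O(N^{-1/100})$ at order 4.
2. $\Lambda(A+X^0,\eta)\prec N^{q-1}$ whenever $\eta^2\asymp\ell$.
3. For $M=A+X^0$ weighted by $w^n$, the function $\mathcal D_N$ has the limit in Proposition 10 with masses (z, …, z).

*Proof.* In regime (C), take $X^0$ Gaussian. Only property 2 needs proof. Let $\mathcal R=(G^A)^*G^A=(y_*+H_A^*H_A)^{-1}$. Since $y_*\asymp N^{-1/2}$,
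$$\operatorname{tr}\mathcal R^2\le CN+\nu y_*^{-2}\le CN.$$
Also $\sum_a|G^A_{ab}|^2=\mathcal R_{bb}$ and $G^A_{aa}=\sqrt{y_*}\,\mathcal R_{aa}$. So $\Lambda(A,\sqrt{y_*})\le CN$, and Lemma 11 applies.

In regime (B), let $\kappa=N^{-1/100}$. Let $b_{ij}$ be independent Bernoulli variables of mean $(1-\kappa)^3$, and let $X^G$ be an independent admissible Gaussian matrix. Put
$$X'_{ij}=(1-\kappa)^{-3/2}b_{ij}X_{ij},\qquad X^0=\sqrt{1-\kappa}\,X'+\sqrt\kappa\,X^G,\qquad A'=A+\sqrt{1-\kappa}\,X'.$$
Property 1 follows by direct computation.

Apply Lemma 12 to A′ with η ≍ κ. Let $h(x)=N^{-1}\sum_i(a_i+x)^{-1}$. Taking the trace of the upper block gives
$$\frac v{\eta+v}=(1-\kappa)\,h\big((\eta+v)^2\big)+o(1).$$
Now h(Ξ) = 1, and $(1/h)'\ge1$ by Cauchy–Schwarz. The left side is at most 1, so $(\eta+v)^2\ge\Xi-o(1)$. The left side therefore tends to 1, which forces $v=\sqrt\Xi+o(1)$.

Using a grid in η and $\|\partial_\eta G\|\le\eta^{-2}$, we find an overwhelming event on which $\|A'\|\le N^C$ and, for all $\eta\in[\kappa\sqrt\Xi/2,\,2\kappa\sqrt\Xi]$,
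$$\max_{a,b}|G(A',\eta)_{ab}|\le C,\qquad \frac\eta N\operatorname{tr}(\eta^2+A'A'^*)^{-1}=\sqrt\Xi+o(1).$$

Condition on such an A′. Then $M/\sqrt\kappa=A'/\sqrt\kappa+X^G$ is a Gaussian model. Its parameter Ξ′ solves $\frac\kappa N\operatorname{tr}(\kappa\Xi'+A'A'^*)^{-1}=1$, so $\Xi'=(1+o(1))\kappa\Xi$. Thus (B′) holds, and the microscopic scale of $MM^*$ is $\kappa/(N^2\Xi')=(1+o(1))\ell$.

Lemma 11 and Proposition 10 hold along every sequence of such A′, hence uniformly. The former gives $\Lambda(M,\eta)\prec\Lambda(A',\sqrt{\kappa\Xi'})\le CN^2$ for $\eta^2\asymp\ell$. The latter gives property 3, because by (15) the excluded A′ remain negligible after reweighting. ∎

## 6. Proof of Theorem 2

Fix $t_1,\dots,t_k>0$ and $t_0=0$. Put
$$\eta_l^2=\ell(z+t_l),\qquad w_l=\det(\eta_l^2+MM^*),\qquad \Lambda=\sum_{l=0}^k\Lambda(M,\eta_l).$$
The next lemma shows that Λ controls its own derivatives. This replaces a local law.

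**Lemma 14.** For every M there are $\epsilon_{ij}\ge0$ with $\sum\epsilon_{ij}^{2q}\le C\Lambda(M)$ and the following property. If h ∈ 𝔽 and $|h|\epsilon_{ij}\le c$, then at $M+hE_{ij}$ all derivatives of log Λ and $\log w_l$ of order r ∈ {1, …, 5} in the entry (i,j) are at most $C\epsilon_{ij}^r$ in modulus.

*Proof.* It suffices to treat a single η and add the resulting $\epsilon_{ij}$. Let $L=\Lambda^{1/2q}$, and let $R_a$ be the $\ell^{2q}$ norm of row a of G, which equals that of column a. Put
$$d_a=G_{aa}+R_a^2/L,\qquad\epsilon_{ij}=|G_{ij}|+\sqrt{d_id_j}.$$
Then $\|d\|_{\ell^q}\le2L$, so $\|\epsilon\|_{\ell^{2q}}\le3L$. Define $\|Y\|_*=\|(Y_{ab})\|_{\ell^{2q}}+\|(Y_{aa})\|_{\ell^q}$, so that $\|G\|_*\asymp L$.

Let $\mathsf E_1,\dots,\mathsf E_r$ have the form $eE_{ij}-\bar eE_{ji}$ with |e| = 1. We claim that, for all r ≥ 1,
$$\|G\mathsf E_1G\cdots\mathsf E_rG\|_*\le2L(2\epsilon_{ij})^r,\qquad|\operatorname{Re}\operatorname{tr}G\mathsf E_1\cdots G\mathsf E_r|\le(2\epsilon_{ij})^r.\tag{16}$$

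The (a,b) entry of the first product is a sum of $2^r$ terms of modulus $|G_{ac_1}||G_{c_1'c_2}|\cdots|G_{c_r'b}|$, where each $(c_m,c'_m)$ is (i,j) or (j,i). In each part of the norm, the two outer factors contribute at most $R_{c_1}R_{c_r'}\le L\sqrt{d_{c_r'}d_{c_1}}$.

What remains is L times a cyclic product of r factors. A factor of type ij is at most $\epsilon_{ij}$. Factors of type ii and jj are at most $d_i$ and $d_j$, and these two types occur equally often. This proves the first bound. The second follows in the same way.

By (16) and the Neumann series, at $M+hE_{ij}$ the resolvent differs from G by at most $CL|h|\epsilon_{ij}$ in $\|\cdot\|_*$. Its r-th derivatives there have norm at most $C_rL\epsilon_{ij}^r$. Since Λ is a homogeneous polynomial of degree 2q in the real components of G, Hölder's inequality gives the claim for log Λ. For $\log w_l$, use $\partial\log w_l=\operatorname{Re}\operatorname{tr}G\mathsf E$ and (16). ∎

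### The comparison inequality

Let $X^1=X$. For ϑ ∈ [0,1], form $X^\vartheta$ by taking each entry independently from $X^1$ with probability ϑ, and from $X^0$ otherwise. These matrices are uniformly admissible, so (15) holds for all of them.

Fix $0<\delta\le10^{-3}$ and put $\Lambda_0=N^{q-1+\delta}$. Let χ: ℝ → [0,1] be smooth, with derivatives bounded uniformly in N. Let $F=W\chi(\log\Lambda)$ be of one of two types:

* **(a)** W = 1. Put $\mathcal S=\operatorname{supp}\chi'$ and 𝒵 = 1.
* **(b)** $W=w^n$ or $W=w^n\prod_{l=1}^k(w/w_l)$. Put $\mathcal S=\operatorname{supp}\chi$ and $\mathcal Z=Z^n$.

Suppose $\mathcal S\subset(-\infty,\log\Lambda_0+C]$. We claim that, for some c > 0 and every D,
$$\Big|\frac d{d\vartheta}\mathbb E_\vartheta F\Big|\le N^{-c}\,\mathbb E_\vartheta\big[W\,\mathbf 1_{\operatorname{dist}(\log\Lambda,\mathcal S)<1}\big]+O(N^{-D}\mathcal Z).\tag{17}$$

The derivative equals $\sum_{ij}\mathbb E[F_{ij}(x^1)-F_{ij}(x^0)]$. Here $F_{ij}(x)$ is F with $X^\vartheta_{ij}$ replaced by x, and $x^0,x^1$ are fresh copies of $X^0_{ij},X^1_{ij}$. By (15), at a cost $O(N^{-D}\mathcal Z)$ we may restrict $x^0$, $x^1$ and $X_{ij}^\vartheta$ to the ball $|x|\le N^{-2/5}$.

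Fix the other entries. If log Λ avoids 𝒮 on this ball, then $F_{ij}$ is constant there and contributes nothing. Otherwise, apply Lemma 14 at a point of the ball where log Λ ∈ 𝒮. At that point $\epsilon_{ij}\le CN^{1/3+\delta}$, so log Λ and log W vary by o(1) on the whole ball.

Lemma 14 therefore also applies with base point $M=A+X^\vartheta$. On the ball, the r-th derivatives of $F_{ij}$ are bounded by
$$CW\epsilon_{ij}^r\,\mathbf 1_{\operatorname{dist}(\log\Lambda,\mathcal S)<1},$$
with all quantities evaluated at this M.

Expand $F_{ij}$ at 0 to fourth order, with a fifth-order remainder. Matching moments cancel up to $O(N^{-D})$. It remains to bound the sums $N^{-r/2}\sum_{ij}\epsilon_{ij}^r$. For r ≤ 2q, Hölder's inequality gives
$$N^{-r/2}\sum_{ij}\epsilon_{ij}^r\le CN^{2-r/2-r/q}\Lambda_0^{r/2q}.$$

* In regime (C), the term r = 3 is $O(N^{-1/4+\delta})$. The terms r = 4, 5 are smaller, since $\epsilon_{ij}\le\sqrt N$.
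* In regime (B), the term r = 3 cancels. The term r = 4 is $O(N^{\delta-1/100})$ by moment matching. The term r = 5 is $O(N^{-1/2+\delta})$.

This proves (17).

### Propagating the bound on Λ

Let $p_r=\sup_\vartheta\mathbb P_\vartheta(\Lambda>e^{2r}\Lambda_0)$. Use type (a), with χ rising from 0 to 1 on $\log\Lambda_0+[2r-1,2r]$. By (17) and Proposition 13,
$$p_r\le N^{-c}p_{r-1}+O(N^{-D}).$$
So $p_r=O(N^{-cr})$ for each r. Since δ can be taken arbitrarily small, $\Lambda\prec N^{q-1}$ uniformly in ϑ.

### Conclusion

Use type (b), with χ = 1 below $\log\Lambda_0$ and χ = 0 above $\log\Lambda_0+1$. By the bound just proved and (15),
$$\mathbb E_\vartheta F=\mathbb E_\vartheta W+O(N^{-D}Z^n).$$
For $W=w^n$ we have $\mathbb E_\vartheta W\ge Z^n$. So (17) and Gronwall's inequality give $\mathbb E_\vartheta w^n=(1+o(1))\mathbb E_0w^n$, uniformly in ϑ. The second choice of W is at most $w^n$, so (17) gives $\mathbb E_1W-\mathbb E_0W=o(\mathbb E_0w^n)$.

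Put $P_N(t)=\det(\ell(z+t)+MM^*)/w$. We have shown that, under the weight $w^n$, the joint moments of the $1/P_N(t_l)$ have the same limits for X as for $X^0$. By Proposition 13 and Lemma 9,
$$P_N(t)\longrightarrow\mathcal D(z+t)/\mathcal D(z)$$
in law, where the law of 𝒟 is weighted by $\mathcal D(z)^n$.

The measure $\mathbb P^{\mathbf z}$ is obtained by a further reweighting with $\prod_fP_N(z_f-z)$. This functional is continuous, takes values in [0,1], and has a positive limit. So under $\mathbb P^{\mathbf z}$ the same convergence holds, with 𝒟 weighted by $\prod_f\mathcal D(z_f)$. By Hurwitz's theorem the ordered zeros converge.

In regime (B) the limit in Proposition 10 does not depend on A, and A = 0 satisfies (B). ∎

## 7. Proof of Corollary 3

**(a)** Take X Gaussian and $A=(1-\tau/\sqrt N)^{1/2}(I\ \ 0)$. Then
$$f_N(u)=e^{(\tau-\sqrt N)u}(1+u/\sqrt N)^N.$$
In our variables, the finite-N result of [AW, §2.2] reads as follows. The $\xi_k^N$ are determinantal with kernel (3), with f replaced by $f_N$ and the u-contour replaced by a clockwise loop around $\sqrt N$ that avoids the negative axis. Coinciding $a_i$ are covered by continuity.

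Deform the loop to the boundary of the half-strip $\{\operatorname{Re}u\ge0,\ |\operatorname{Im}u|\le\sqrt N\}$. On the vertical side, $|f_N(-u)|^{-1}\le e^{-|u|^2/4}$. At $u=\sqrt N(x\pm i)$, it is at most $e^{-cN(1+x)}$. Moreover $|j_\nu(x)|\le e^{2\sqrt{|x|}}$, and $1/|t+u|$ is locally integrable. Together with (7), these bounds give locally uniform convergence of all entries in (3).

The limiting denominator is nonzero by Andréief's identity, because $j_\nu(-tz)$ is a power series in tz with positive coefficients and hence strictly totally positive. So the kernels converge locally uniformly, and the point processes converge with them.

**(b)** In regime (B) the Wishart density depends on n and ν only through γ.

At the critical point take β = 2, τ = 0 and s = 1. By (13), $\mathbb E\sum1/\xi_k=\mathbb EB^{-1}$. With $c=\sqrt{\pi/2}$, formula (1) gives:

| (n, ν) | $\rho_1(B)$, up to a constant | $\mathbb E\sum1/\xi_k$ |
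|---|---|---|
| (0, 1) | $Be^{-B^2/2}(B+c)$ | $(1+\pi/2)/\sqrt{2\pi}$ |
| (1, 0) | $Be^{-B^2/2}\big((c^2-1)B^2+cB+2-c^2\big)$ | $2/\sqrt{2\pi}$ |

The two values differ. ∎

## 8. Proof of Theorem 5

We use the Hermitian duality of [D]:
$$\mathbb E\det(A+W)^s=c_{N,s}\int_{\mathbb R^s}\Delta(y)^4\prod_{j=1}^s\det(A+iy_j)e^{-Ny_j^2/2}\,dy.\tag{18}$$
It is a polynomial identity in A, so it also holds for complex symmetric A.

**Exact law.** Let H = αJ + W. Let g be an independent N×s Gaussian matrix with entry variance 1/N, and put $B=g^TH^{-1}g$. Write $\Phi=H^{-1}g=V\Sigma^{-1/2}$ with $V^TV=1$, and put $S=V^TJV$. Since s is even, (H, Φ) has density proportional to
$$(\det H)^s\exp\big(-\tfrac N4\operatorname{tr}(H-\alpha J)^2-\tfrac N2\|H\Phi\|_{HS}^2\big).$$
We have $d\Phi\propto(\det\Sigma)^{-(N+s+1)/2}d\Sigma\,dV$. Under the Haar measure dV, the matrix S has the matrix beta density, proportional to $\det(1-S^2)^{N/4-(s+1)/2}$.

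Complete the columns of V to an orthonormal basis in which
$$J=\begin{pmatrix}S&\sqrt{1-S^2}\\ \sqrt{1-S^2}&-S\end{pmatrix}\oplus\operatorname{diag}(I_{N/2-s},-I_{N/2-s}).$$
Split H into blocks of sizes s and N − s. Then $H_{11}=\Sigma^{1/2}B\Sigma^{1/2}$ and $dH_{11}=(\det\Sigma)^{(s+1)/2}dB$.

Put $\Gamma=\Sigma(1+\Sigma)^{-1}$ and substitute $H_{21}=H'\Gamma^{1/2}$, with Jacobian $(\det\Gamma)^{(N-s)/2}$. As in (6),
$$\|H_{21}-\alpha J_{21}\|_{HS}^2+\|H_{21}\Sigma^{-1/2}\|_{HS}^2=\|H'-\alpha J_{21}\Gamma^{1/2}\|_{HS}^2+\alpha^2\operatorname{tr}(1-S^2)(1-\Gamma).$$
Also $\det H=\det\Gamma\det\widetilde H$, where $\widetilde H$ has blocks $\widetilde B=(1+\Sigma)^{1/2}B(1+\Sigma)^{1/2}$, H′ and $H_{22}$.

Integrating over H′ and $H_{22}$, we find that (B, S, Σ) has density proportional to
$$(\det\Sigma)^{s/2}\det(1+\Sigma)^{-s/2}\det(1-S^2)^{-(s+1)/2}\,e^{-N[\frac14\operatorname{tr}\psi(S^2)+\frac12\operatorname{tr}\psi(\Gamma)+\Psi]}\;\mathbb E(\det\widetilde H)^s,\tag{19}$$
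where $\psi(x)=-\log(1-x)-\alpha^2x$ and
$$\Psi=\tfrac{\alpha^2}2\operatorname{tr}S^2\Gamma-\tfrac\alpha2\operatorname{tr}SH_{11}+\tfrac14\operatorname{tr}H_{11}^2+\tfrac12\operatorname{tr}B^2\Sigma .$$

Let W′ and W″ be independent copies of the s×s corner of W. Adding W″ + iW′ to the deterministic block $\widetilde B$ does not change the expectation of a polynomial. So (18) applies, and gives
$$\mathbb E(\det\widetilde H)^s\propto\mathbb E_{W'}\int\Delta(y)^4\prod_j\det(\mathcal K_N+iy_j)\,(1+y_j^2/\alpha^2)^{N/2-s}e^{-Ny_j^2/2}\,dy,$$
$$\mathcal K_N=\begin{pmatrix}\widetilde B+iW'&\alpha\Gamma^{1/2}\sqrt{1-S^2}\\ \alpha\sqrt{1-S^2}\,\Gamma^{1/2}&-\alpha S\end{pmatrix}.$$

**Limit.** Measure B, S, $\Sigma^{1/2}$ and y in units of $N^{-1/4}$. Then $N^{1/4}\mathcal K_N\to\mathcal K$, and the weight of $y_j$ tends to $e^{-U(iy_j)}$. The exponent in (19) tends to minus
$$\operatorname{tr}\Big[\tfrac18S^4+\tfrac14\Sigma^2+\tfrac12S^2\Sigma+\tfrac12B^2\Sigma-\tfrac12S\Sigma^{1/2}B\Sigma^{1/2}+\tfrac\tau4S^2+\tfrac\tau2\Sigma\Big]=\tfrac12\big[\operatorname{tr}U(\mathcal K)-\operatorname{tr}U(B)\big].$$

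Dominated convergence follows from four bounds.

* For every r, large N and 0 ≤ x < 1, we have $e^{-N\psi(x)/4}\le C_r(1-x)^re^{-Nx^2/32}$. This absorbs $\det(1-S^2)^{-(s+1)/2}$ and gives decay faster than any power in the rescaled S and Σ.
* The weight of $y_j$ is at most $f_N(u)^{1/2}$, where all $a_i=\alpha^2$ and u is the rescaled $y_j^2/\alpha^2$. By (7) it has Gaussian decay.
* Since $\alpha|\operatorname{tr}SH_{11}|\le\alpha^2\operatorname{tr}S^2\Gamma+\frac14\operatorname{tr}H_{11}^2\Gamma^{-1}$, we have $\Psi\ge\frac38\operatorname{tr}B^2\Sigma$.
* Multiply the first block row of each $\mathcal K_N+iy_j$ by $\Sigma^{1/2}$. This uses up $(\det\Sigma)^{s/2}$. Each determinant is then polynomially bounded in the rescaled $\Sigma^{1/2}B$, Σ, S, y and W′.

The Gaussian integral over B then costs a factor $\prod_{a\le b}(\Sigma_a+\Sigma_b)^{-1/2}$, where $\Sigma_a$ are the eigenvalues of Σ. This factor is locally integrable against the Jacobian $\prod_{a<b}|\Sigma_a-\Sigma_b|$. So, up to constants, (19) converges in $L^1$ to (4).

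The y-integral in (4) is nonnegative, being a limit of nonnegative quantities. It is a polynomial in 𝒦 whose leading term is a positive multiple of $(\det\mathcal K)^s$. Hence (4) has positive total mass, and the rescaled B converges in law.

**The entire function.** The rescaled B equals $\sum_kg_kg_k^T/\lambda_k$, with independent standard Gaussian vectors $g_k$. Therefore
$$\mathbb Ee^{\frac i2\operatorname{tr}TB}=\mathbb E\prod_l\mathcal E_N(it_l)^{-1}.$$
Given H, the entry $B_{11}$ is a Gaussian quadratic form with second moment $(\sum\lambda_k^{-1})^2+2\sum\lambda_k^{-2}$. Since $B_{11}$ is tight, the Paley–Zygmund inequality shows that both sums are tight. The bound
$$|\mathcal E_N(\zeta)|\le\exp\Big(|\zeta|\,\Big|\sum\lambda_k^{-1}\Big|+\tfrac12|\zeta|^2\sum\lambda_k^{-2}\Big)$$
and Montel's theorem give tightness of $\mathcal E_N$.

Finally, $1/\mathcal E_N(it)$ lies in the closed unit disc, and its complex conjugate is $1/\mathcal E_N(-it)$. So the moments above determine the law of every subsequential limit on the imaginary axis, and hence on ℂ. Since 𝓔(0) = 1, Hurwitz's theorem gives convergence of the zeros. ∎

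## References

[AW] G. Akemann, T. R. Würfel, *Universal microscopic spectrum of the unquenched QCD Dirac operator at finite temperature*, arXiv:2110.03617.

[BBLM] S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Ann. Probab. 33 (2005), 514.

[BH] E. Brézin, S. Hikami, Phys. Rev. E 57 (1998), 4140.

[CCEJ] A. Campbell, G. Cipolloni, L. Erdős, H. C. Ji, *On the spectral edge of non-Hermitian random matrices*, arXiv:2404.17512.

[CEKS] G. Cipolloni, L. Erdős, T. Krüger, D. Schröder, *Cusp universality for random matrices II: the real symmetric case*, arXiv:1811.04055.

[CES1–4] G. Cipolloni, L. Erdős, D. Schröder, arXiv:1908.01653, 2105.13720, 2002.02438 and 1908.00969, respectively.

[ChL] Z. Che, P. Lopatto, *Universality of the least singular value for sparse random matrices*, Electron. J. Probab. 24 (2019).

[CL] G. Cipolloni, B. Landon, *Gaussian multiplicative chaos for i.i.d. matrices*, arXiv:2605.29962.

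[D] P. Desrosiers, *Duality in random matrix ensembles for all β*, Nucl. Phys. B 817 (2009), 224.

[DN] P. H. Damgaard, S. M. Nishigaki, Nucl. Phys. B 518 (1998), 495.

[DV] S. Delvaux, B. Vető, arXiv:1412.0831.

[EX] L. Erdős, Y. Xu, *Small deviation estimates for the largest eigenvalue of Wigner matrices*, Bernoulli 29 (2023).

[EYY] L. Erdős, H.-T. Yau, J. Yin, J. Comb. 2 (2011), 15.

[F] Y. V. Fyodorov, Comm. Math. Phys. 363 (2018), 579.

[FL] P. J. Forrester, D.-Z. Liu, Comm. Math. Phys. 344 (2016), 333.

[GW] T. Guhr, T. Wettig, arXiv:hep-th/9704055.

[J] K. Johansson, Comm. Math. Phys. 215 (2001), 683.

[JNPZ] R. A. Janik, M. A. Nowak, G. Papp, I. Zahed, Phys. Lett. B 446 (1999), 9.

[JV] A. D. Jackson, J. J. M. Verbaarschot, Phys. Rev. D 53 (1996), 7223.

[KMW] A. B. J. Kuijlaars, A. Martínez-Finkelshtein, F. Wielonsky, Comm. Math. Phys. 308 (2011), 227.

[Ku] J. Kuan, *The multi-time hard-edge Pearcey kernel with inliers*, arXiv:2612.04633.

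[OV] G. Olshanski, A. Vershik, Amer. Math. Soc. Transl. (2) 175 (1996), 137.

[SV] M. K. Şener, J. J. M. Verbaarschot, arXiv:hep-th/9801042.

[SWG] B. Seif, T. Wettig, T. Guhr, Nucl. Phys. B 548 (1999), 475.

[TV] T. Tao, V. Vu, *Random matrices: the distribution of the smallest singular values*, arXiv:0903.0614.

[WSW] T. Wettig, A. Schäfer, H. A. Weidenmüller, Phys. Lett. B 367 (1996), 28.
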